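\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\title[Attractor dimension of the Leray-$\alpha$ model]
{Sharp bounds for the attractor dimension of the Leray-$\alpha$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fractal dimension of the global attractor of the
Leray-$\alpha$ model on the torus $[0,2\pi L]^3$ is at most
$60\,(L^2/(\alpha\ell_d))^{3/2}$, where $\ell_d$ is the dissipation length.
This lowers the exponent $12/7$ of Cheskidov, Holm, Olson and Titi to $3/2$.
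For $\alpha\ge\ell_d$ we prove a lower bound of the same order in both
parameters. The exact order is also found for filters of order $2\theta$,
$1/4<\theta<3/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The Leray-$\alpha$ model on the torus $\T^3=[0,2\pi L]^3$
\begin{equation}\label{Leray}
\begin{gathered}
\partial_tv+(\bar v\cdot\nabla)v+\nabla p=\nu\Delta v+f,\qquad \div v=0,\\
\bar v=(1-\alpha^2\Delta)^{-1}v,
\end{gathered}
\end{equation}
is Leray's regularization~\cite{Leray} of the Navier--Stokes system in which the
transporting velocity is smoothed by the Helmholtz filter of width $\alpha$.
The phase space $H$ consists of the real divergence-free vector fields in
$L_2(\T^3)$ with zero mean, and $f\in H$ does not depend on time.

Cheskidov, Holm, Olson and Titi~\cite{CHOT} proposed~\eqref{Leray} as a subgrid
model of turbulence and proved that it has a compact global attractor $\A$.
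They measured its size in terms of the mean dissipation rate and the
corresponding length
\begin{equation}\label{eps}
\varepsilon=\frac{\nu}{(2\pi L)^3}\limsup_{t\to\infty}\sup_{v(0)\in\A}
\frac1t\int_0^t\|\nabla v\|^2ds,\qquad
\ell_d=\Bigl(\frac{\nu^3}{\varepsilon}\Bigr)^{1/4},
\end{equation}
and obtained for the fractal dimension the estimate
\begin{equation}\label{CHOT}
\dim_F\A\le c(L/\alpha)\Bigl(\frac L{\ell_d}\Bigr)^{12/7}.
\end{equation}
The exponent here is much smaller than in the Landau--Lifshitz count
$(L/\ell_d)^3$ of the degrees of freedom of a turbulent flow (see~\cite{CFMT}).
A version of~\eqref{CHOT} in terms of the Reynolds number is given in~\cite{GH}.

For several related systems the true order of the dimension has been identified
by comparing upper bounds with the instability index of Kolmogorov flows. We
mention the two-dimensional Navier--Stokes equations, where the bounds
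in~\cite{CFT} and~\cite{Liu93} agree up to a logarithm, and the three-dimensional
damped Euler--Bardina equations~\cite{IKZ}. For~\eqref{Leray}, as far as we know,
the exponent $12/7$ has not been improved and no lower bound has been available.

In this article we determine the exact exponent. We prove that
\begin{equation}\label{main-upper}
\dim_F\A\le60\Bigl(\frac L{\ell_d}\Bigr)^{3/2}\Bigl(\frac L\alpha\Bigr)^{3/2}
\end{equation}
for every force. Conversely, given $\nu$, $L$, $\alpha$ and a length
$\ell_d\le\alpha$ with $\sqrt{\alpha\ell_d}\le L/128$, there is a smooth force
with this dissipation length for which the Hausdorff dimension satisfies
\begin{equation}\label{main-lower}
\dim_H\A\ge5\cdot10^{-6}
\Bigl(\frac L{\ell_d}\Bigr)^{3/2}\Bigl(\frac L\alpha\Bigr)^{3/2}.
\end{equation}
The range $\alpha\ge\ell_d$ is the one in which~\eqref{Leray} serves as a subgrid
model. In this range the largest possible number of degrees of freedom is
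therefore that of a grid with mesh size $\sqrt{\alpha\ell_d}$.

Upper bounds for the dimension reduce to $L_2$-estimates of the matrix-valued density
\begin{equation}\label{rho}
\rho(x)=\sum_{j=1}^N\bar\varphi_j(x)\otimes\varphi_j(x)
\end{equation}
of an orthonormal family $\{\varphi_j\}_{j=1}^N\subset H$. If the two factors are
separated by the Cauchy--Schwarz inequality at each point, one finds
$\|\rho\|=O(N^{1/2})$, and this leads to~\eqref{CHOT}. In section~\ref{S:Orth} we
first split the filter in frequency and obtain the correct order $N^{1/3}$. The
resulting inequality is dual to a singular value estimate of the kind studied by
Birman and Solomyak~\cite{BS} and Cwikel~\cite{Cw}, and the use of spectral cut-offs
for orthonormal families is familiar from Rumin's work~\cite{Rumin}. We give a
direct proof with an explicit constant.

In section~\ref{S:Upper} we deduce~\eqref{main-upper}. For narrow filters we
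complement it, by means of the Lieb--Thirring inequality~\cite{LT} on the
torus~\cite{I12}, with the bound
\begin{equation}\label{narrow}
\dim_F\A\le77\Bigl(\frac L{\ell_d}\Bigr)^{12/5}\Bigl(\frac L\alpha\Bigr)^{3/5}.
\end{equation}
We also treat the filters
\begin{equation}\label{filter}
\bar v=\bigl(1+\alpha^{2\theta}(-\Delta)^\theta\bigr)^{-1}v,
\end{equation}
for which the system is globally well posed when $\theta\ge1/4$~\cite{Ali}.
For $1/4<\theta<3/2$ and $\alpha\ge\ell_d$ the exact order turns out to be
$$
\Bigl(\frac L{\ell_d}\Bigr)^{\frac3{1+\theta}}
\Bigl(\frac L\alpha\Bigr)^{\frac{3\theta}{1+\theta}}.
$$

Section~\ref{S:Lower} contains the lower bounds. We use the continued fractions of
Meshalkin and Sinai~\cite{MS} and the splitting of three-dimensional perturbations
due to Squire, following the scheme of~\cite{Liu93}, \cite{Liu94}, \cite{IKZ}. The
recurrence relation for~\eqref{Leray} is not the one for the Navier--Stokes system,
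but its coefficients have the required signs for every filter whose symbol is
positive and decreasing. For $\alpha\le\ell_d$ this gives a lower bound of order
$(L/\ell_d)^3$; we do not know whether the additional factor
$(\ell_d/\alpha)^{3/5}$ in~\eqref{narrow} is necessary.

A count of lattice points and the analysis of the recurrence are deferred to
section~\ref{S:Aux}. The properties of the semigroup that we need are verified
in the Appendix.

It remains to fix the notation. Measuring length in units of $L$ and time in units
of $L^2/\nu$, we assume from now on that $L=\nu=1$. Then $\alpha$ stands for
$\alpha/L$, and we put
$$
R=L/\ell_d,\qquad\text{so that}\qquad\varepsilon=R^4.
$$
The norm and the scalar product in $L_2$ are $\|\cdot\|$ and $(\cdot,\cdot)$,
matrices carry the Frobenius norm, $\|f\|_{-1}=\|(-\Delta)^{-1/2}f\|$, and $P$ is
the orthogonal projection onto $H$.

Let $S\subset\Z^3_0=\Z^3\setminus\{0\}$ be a finite union of lattice spheres
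$\{|k|^2=\mathrm{const}\}$. The fields in $H$ with Fourier support in $S$ form a
subspace $H_S$ of dimension $2|S|$; we denote the orthogonal projection onto it by
$\Pi_S$. Every orthonormal basis $\{e_i\}$ of $H_S$ satisfies
\begin{equation}\label{identity}
\sum_ie_i(x)\otimes e_i(x)
=\frac1{(2\pi)^3}\sum_{k\in S}\Bigl(I-\frac{k\otimes k}{|k|^2}\Bigr)
=\frac{2|S|}{3(2\pi)^3}\,I.
\end{equation}
Indeed, the first two expressions give the kernel of $\Pi_S$ on the diagonal, and
$S$ is invariant under permutations and sign changes of the coordinates.

For the ball $S=\{0<|k|^2\le\lambda\}$ we write $\Pi_\lambda$ for the projection
and $d(\lambda)$ for its rank. By Proposition~\ref{P:lattice},
\begin{equation}\label{d}
d(\lambda)\le16\lambda^{3/2}.
\end{equation}
Hence the $j$th eigenvalue of $-\Delta$ in $H$ is at least $(j/16)^{2/3}$, and for
every orthonormal family $\{\varphi_j\}_{j=1}^N\subset H\cap H^1$
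\begin{equation}\label{T}
T:=\sum_{j=1}^N\|\nabla\varphi_j\|^2\ge\sum_{j=1}^N\Bigl(\frac j{16}\Bigr)^{2/3}
\ge\frac{48}5\Bigl(\frac N{16}\Bigr)^{5/3}.
\end{equation}

\section{Inequalities for orthonormal vector fields}\label{S:Orth}

Throughout this section the family $\{\varphi_j\}_{j=1}^N\subset H\cap H^1$ is
orthonormal in $L_2$, and $\rho$ and $T$ are defined by~\eqref{rho} and~\eqref{T}.
By Bessel's inequality,
\begin{equation}\label{Bessel}
\sum_{j=1}^N\|\Pi_S\varphi_j\|^2=\sum_{i,j}(\varphi_j,e_i)^2\le\min\{N,2|S|\}.
\end{equation}

\begin{lemma}\label{L:block}
Let $m(k)$ be a real function of $|k|$ vanishing outside $S$, and let $m(D)$ be the
corresponding Fourier multiplier. Then
$$
\Bigl\|\sum_{j=1}^N\bigl(m(D)\varphi_j\bigr)\otimes\varphi_j\Bigr\|^2\le
\frac2{3(2\pi)^3}\sum_{k\in S}m(k)^2\cdot\sum_{j=1}^N\|\Pi_S\varphi_j\|^2.
$$
\end{lemma}

\begin{proof}
We choose the basis $\{e_i\}$ of $H_S$ sphere by sphere, so that $m(D)e_i=m_ie_i$.
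Let $V\in L_2$ be a real matrix function. Up to transposition of $V$, its scalar
product with the sum on the left-hand side equals
$$
\sum_j\bigl(Vm(D)\varphi_j,\varphi_j\bigr)
=\sum_{i,j}(\varphi_j,e_i)\,m_i\,(Ve_i,\varphi_j).
$$
We apply the Cauchy--Schwarz inequality to the double sum and then Bessel's
inequality $\sum_j(Ve_i,\varphi_j)^2\le\|Ve_i\|^2$. The square of the last
expression is thus at most
$$
\sum_j\|\Pi_S\varphi_j\|^2\cdot\sum_im_i^2\|Ve_i\|^2.
$$
Identity~\eqref{identity}, used on each sphere, shows that the second factor is
equal to $\frac2{3(2\pi)^3}\sum_{k\in S}m(k)^2\,\|V\|^2$. Since $V$ is arbitrary,
the lemma follows.
\end{proof}

\begin{theorem}\label{T:orth}
For the Helmholtz filter $(\theta=1)$ and every $\alpha>0$
\begin{align}
\|\rho\|&\le\frac{32\sqrt3}{(2\pi)^{3/2}\alpha^2}\Bigl(\frac N{16}\Bigr)^{1/3},
\label{orth1}\\
\|\rho\|^2&\le\frac5{3\pi\alpha}\sum_{j=1}^N\|\nabla\varphi_j\|^2.\label{orth2}
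\end{align}
\end{theorem}

\begin{proof}
Since
$(1+\alpha^2|k|^2)^{-1}=\int_{|k|^2}^\infty\alpha^2(1+\alpha^2\lambda)^{-2}d\lambda$,
we can write
$$
\rho=\int_0^\infty\sum_{j=1}^N(\Pi_\lambda\varphi_j)\otimes\varphi_j\,
\frac{\alpha^2\,d\lambda}{(1+\alpha^2\lambda)^2}.
$$
Lemma~\ref{L:block} with $m=1$ on the ball $\{0<|k|^2\le\lambda\}$, together
with~\eqref{Bessel}, gives
$$
\|\rho\|\le\frac1{\sqrt3\,(2\pi)^{3/2}\alpha^2}
\int_0^\infty\bigl(d(\lambda)\min\{d(\lambda),N\}\bigr)^{1/2}\frac{d\lambda}{\lambda^2}.
$$
Define $\lambda_*$ by $N=16\lambda_*^{3/2}$. In view of~\eqref{d} the integral does
not exceed
$$
16\int_0^{\lambda_*}\lambda^{-1/2}d\lambda+
16\lambda_*^{3/4}\int_{\lambda_*}^\infty\lambda^{-5/4}d\lambda
=96\lambda_*^{1/2}=96\Bigl(\frac N{16}\Bigr)^{1/3},
$$
which is~\eqref{orth1}.

For~\eqref{orth2} we need two results of Ilyin~\cite{I12}. The first is the bound
\begin{equation}\label{sum}
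\sum_{k\in\Z^3_0}\frac1{(|k|^2+\mu^2)^2}<\frac{\pi^2}\mu,\qquad\mu>0.
\end{equation}
The second is the Lieb--Thirring inequality on $\T^3$: for $W\ge0$ the sum of the
moduli of the negative eigenvalues of the form $\|\nabla h\|^2-\int Wh^2dx$ on scalar
functions with zero mean is at most $\frac4{15\pi}\int W^{5/2}dx$.

Put $\rho_0=\sum_j|\varphi_j|^2$ and $\rho_1=\sum_j|\bar\varphi_j|^2$. For fields
with three components the variational principle yields
$T-\int W\rho_0\,dx\ge-\frac4{5\pi}\int W^{5/2}dx$, and the choice
$W=(\pi\rho_0/2)^{2/3}$ gives
\begin{equation}\label{LT}
\int\rho_0^{5/3}dx\le\frac53\Bigl(\frac2\pi\Bigr)^{2/3}T.
\end{equation}
Next, we bound $\rho_1$ pointwise as in~\cite{Lieb83}. By Bessel's inequality,
\eqref{identity} and~\eqref{sum} with $\mu=1/\alpha$,
\begin{equation}\label{rho1}
\rho_1(x)\le\frac2{(2\pi)^3}\sum_{k\in\Z^3_0}\frac1{(1+\alpha^2|k|^2)^2}
\le\frac1{4\pi\alpha^3}.
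\end{equation}
Finally, the filter is the convolution with a positive kernel of integral one.
Therefore $\rho_1\le(1-\alpha^2\Delta)^{-1}\rho_0$ and
$\|\rho_1\|_{L_{5/3}}\le\|\rho_0\|_{L_{5/3}}$. As $|\rho|^2\le\rho_0\rho_1$,
H\"older's inequality gives
$$
\|\rho\|^2\le\|\rho_1\|_{L_\infty}^{1/3}\int\rho_0\rho_1^{2/3}dx
\le\frac1{(4\pi)^{1/3}\alpha}\int\rho_0^{5/3}dx,
$$
and~\eqref{orth2} follows from~\eqref{LT}.
\end{proof}

\begin{remark}
The order $N^{1/3}$ in~\eqref{orth1} is attained on the first $N$ eigenfunctions of
the Laplacian, for which $\int\operatorname{tr}\rho\,dx$ is of order
$\alpha^{-2}N^{1/3}$ as $N\to\infty$. Using~\eqref{rho1} alone one gets
$\|\rho\|^2\le N/(4\pi\alpha^3)$, and the argument of the next section then
produces the exponent $12/7$.
\end{remark}

For weaker filters the high frequencies have to be controlled by $T$.

\begin{theorem}\label{T:orth-theta}
For the filter~\eqref{filter} with $1/4<\theta<3/2$
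\begin{equation}\label{orth3}
\|\rho\|\le c_\theta\,\alpha^{-2\theta}\,T^{(3-2\theta)/5}.
\end{equation}
\end{theorem}

\begin{proof}
We split the symbol of the filter over the shells $S_n=\{2^n\le|k|<2^{n+1}\}$,
$n\ge0$. On $S_n$ it is at most $\alpha^{-2\theta}2^{-2\theta n}$. Moreover,
$|S_n|\le c\,2^{3n}$ and, by~\eqref{Bessel} and the definition of $T$,
$$
\sum_j\|\Pi_{S_n}\varphi_j\|^2\le\min\{2|S_n|,\,4^{-n}T\}.
$$
Lemma~\ref{L:block} and the triangle inequality give
$$
\|\rho\|\le c\,\alpha^{-2\theta}\sum_{n\ge0}
\min\bigl\{2^{(3-2\theta)n},\ 2^{(1/2-2\theta)n}T^{1/2}\bigr\}.
$$
We take the first entry of the minimum for $2^n\le T^{1/5}$ and the second one
otherwise. Since $3-2\theta>0>1/2-2\theta$, each of the two geometric sums is
at most $c_\theta T^{(3-2\theta)/5}$.
\end{proof}

\section{Upper bounds for the dimension}\label{S:Upper}

The linearization of~\eqref{Leray} along a solution $v(t)$ is
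\begin{equation}\label{lin}
\partial_tw=\mathcal L(t)w:=\Delta w-P\bigl[(\bar v\cdot\nabla)w+(\bar w\cdot\nabla)v\bigr].
\end{equation}
The growth of $N$-dimensional volumes is governed by the numbers~\cite{T}
$$
q(N)=\limsup_{t\to\infty}\sup_{v(0)\in\A}\frac1t\int_0^t
\sup_{\{\varphi_j\}}\sum_{j=1}^N(\mathcal L(s)\varphi_j,\varphi_j)\,ds,
$$
where the inner supremum is taken over orthonormal families in $H\cap H^1$.

We shall use the following theorem of Chepyzhov and Ilyin~\cite{ChI}. Suppose that
the solution operators are uniformly differentiable on $\A$ and that their
derivatives are continuous in the initial point with respect to the operator norm.
If $q(N)\le h(N)$ for all $N\ge1$, where $h$ is concave on $[0,\infty)$, $h(0)\ge0$,
and $h<0$ on $(N_*,\infty)$, then $\dim_F\A\le N_*$. The differentiability
assumptions hold by Lemma~\ref{L:semigroup}.

\begin{theorem}\label{T:upper}
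For every $f\in H$ and $\alpha>0$ the attractor of~\eqref{Leray} satisfies
$$
\dim_F\A\le\min\bigl\{60\,R^{3/2}\alpha^{-3/2},\ 77\,R^{12/5}\alpha^{-3/5}\bigr\}.
$$
For the filter~\eqref{filter} with $1/4<\theta<3/2$
\begin{equation}\label{upper-theta}
\dim_F\A\le C_\theta\bigl(R\,\alpha^{-\theta}\bigr)^{3/(1+\theta)}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\div\bar v=0$, the transport term in~\eqref{lin} does not contribute to the
trace, and
\begin{equation}\label{trace}
\sum_{j=1}^N(\mathcal L\varphi_j,\varphi_j)
=-T-\int\sum_{a,b=1}^3\rho_{ab}\,\partial_av^b\,dx\le-T+\|\nabla v\|\,\|\rho\|.
\end{equation}
By~\eqref{eps} and H\"older's inequality, for $0<\gamma\le2$ the long-time average
of $\|\nabla v\|^\gamma$ is at most $((2\pi)^{3/2}R^2)^\gamma$. We write $y=N/16$.

From~\eqref{trace}, \eqref{T} and~\eqref{orth1} we obtain
$$
q(N)\le-\frac{48}5\,y^{5/3}+32\sqrt3\,\frac{R^2}{\alpha^2}\,y^{1/3}.
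$$
The right-hand side is concave in $N$ and is negative for
$$
N>16\Bigl(\frac{10}{\sqrt3}\Bigr)^{3/4}\Bigl(\frac R\alpha\Bigr)^{3/2}
=59.5\ldots\cdot\Bigl(\frac R\alpha\Bigr)^{3/2}.
$$
This proves the first bound, that is, \eqref{main-upper}.

By~\eqref{orth2}, the right-hand side of~\eqref{trace} is also at most
$-\frac12T+\frac5{6\pi\alpha}\|\nabla v\|^2$. Hence
$$
q(N)\le-\frac{24}5\,y^{5/3}+\frac{20\pi^2}3\,\frac{R^4}\alpha,
$$
which is negative for $N>16\,(25\pi^2/18)^{3/5}R^{12/5}\alpha^{-3/5}$. The constant
here is $76.9\ldots$, and we arrive at~\eqref{narrow}.

For general $\theta$ we combine~\eqref{trace} and~\eqref{orth3} with Young's inequality:
$$
\sum_{j=1}^N(\mathcal L\varphi_j,\varphi_j)\le
-\frac T2+C_\theta\bigl(\alpha^{-2\theta}\|\nabla v\|\bigr)^{\gamma},
\qquad\gamma=\frac5{2+2\theta}<2.
$$
Thus $q(N)\le-\frac{24}5y^{5/3}+C_\theta(R\alpha^{-\theta})^{5/(1+\theta)}$, which
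gives~\eqref{upper-theta}.
\end{proof}

\begin{remark}
By the energy equality, on $\A$ the average of $\|\nabla v\|^2$ over $[0,t]$ differs
by $O(1/t)$ from that of the continuous function $(f,v)$. Therefore $\varepsilon$
does not change if the supremum and the upper limit in~\eqref{eps} are interchanged:
both orders give the maximum of the mean of $(2\pi)^{-3}(f,v)$ over the invariant
probability measures on $\A$.
\end{remark}

\section{Lower bounds for the dimension}\label{S:Lower}

The energy equality implies that
$\frac d{dt}\|v\|^2+\|\nabla v\|^2\le\|f\|_{-1}^2$, so that for every force
\begin{equation}\label{Grashof}
R^2\le G:=(2\pi)^{-3/2}\|f\|_{-1}.
\end{equation}
For a positive integer $K$ and $a>0$ we consider the Kolmogorov flow
\begin{equation}\label{Kolm}
v_*=(a\sin Kx_3,\,0,\,0),\qquad f=K^2v_*.
\end{equation}
It is a stationary solution and hence belongs to $\A$. Since
$\|\nabla v_*\|=\|f\|_{-1}$, for this force there is equality in~\eqref{Grashof}:
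\begin{equation}\label{R-Kolm}
R^2=G=aK/\sqrt2.
\end{equation}

\begin{theorem}\label{T:lower}
Let $\theta>1/4$, and let $\alpha>0$ and $R>0$ be such that
$$
Q:=\min\bigl\{R,\ (R\,\alpha^{-\theta})^{1/(1+\theta)}\bigr\}\ge128.
$$
Then there is a force of the form~\eqref{Kolm} for which $\varepsilon=R^4$ and
$$
\dim_H\A\ge5\cdot10^{-6}\,Q^3.
$$
\end{theorem}

The condition $\alpha\ge\ell_d$ reads $\alpha R\ge1$, and under it
$Q=(R\alpha^{-\theta})^{1/(1+\theta)}$. The theorem therefore
contains~\eqref{main-lower} and shows that~\eqref{upper-theta} is sharp in this range.

\begin{proof}
We put $M=\lfloor Q/128\rfloor$, $K=32M$, and define $a$ by~\eqref{R-Kolm}. Let
$m(t)=(1+(\alpha t)^{2\theta})^{-1}$ be the symbol of the filter. Then
$\bar v_*=(b\sin Kx_3,0,0)$ with $b=a\,m(K)$. Since $K\le Q/4$,
$$
\frac{K^2}{m(K)}=K^2+\alpha^{2\theta}K^{2+2\theta}\le\frac{R^2}8,
$$
and consequently
\begin{equation}\label{b}
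b=\frac{\sqrt2\,R^2\,m(K)}K\ge8\sqrt2\,K.
\end{equation}

Fix integers $k_1,k_2,l$ with
\begin{equation}\label{box}
12M\le k_1\le14M,\qquad|k_2|\le6M,\qquad|l|\le M.
\end{equation}
We construct a complex eigenfunction of the operator~\eqref{lin} at $v=v_*$, with an
eigenvalue $\lambda>0$, in the form
$$
w=\sum_{n\in\Z}w_ne^{i\xi_n\cdot x},\qquad
\xi_n=(k_1,k_2,l+nK),\qquad\xi_n\cdot w_n=0.
$$
We introduce the notation
$$
s=\frac{k_1^2+k_2^2}{K^2},\qquad\tau_n=\frac lK+n,\qquad
p_n=\frac{|\xi_n|^2}{K^2}=s+\tau_n^2,\qquad g_n=\frac{m(|\xi_n|)}{m(K)}.
$$
By~\eqref{box} we have $1/8\le s\le1/4$ and $|\tau_0|\le1/32$. Hence $p_0<1<p_n$ for
$n\ne0$, and since $m$ is decreasing, $0<g_n\le1\le g_0$ for $n\ne0$.

Let $z_n$ denote the third component of $w_n$, and let $\mathbf e=(1,0,0)$. The
Fourier coefficient of $(\bar v_*\cdot\nabla)w+(\bar w\cdot\nabla)v_*$ at $\xi_n$ is
$$
F_n=\frac b2\Bigl[k_1(w_{n-1}-w_{n+1})+K(g_{n-1}z_{n-1}+g_{n+1}z_{n+1})\,\mathbf e\Bigr],
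$$
and the equation $\mathcal Lw=\lambda w$ takes the form
\begin{equation}\label{eig}
(\lambda+|\xi_n|^2)w_n+F_n-\frac{\xi_n\cdot F_n}{|\xi_n|^2}\,\xi_n=0,\qquad n\in\Z.
\end{equation}
Let $\mathbf e^\perp$ be the unit vector in the direction $(-k_2,k_1,0)$. As
$(k_1,k_2)\ne0$, a vector orthogonal to $\xi_n$ is determined by its third component
and its component along $\mathbf e^\perp$, and these two can be prescribed
arbitrarily. The left-hand side of~\eqref{eig} is orthogonal to $\xi_n$, so it is
enough to satisfy these two components of~\eqref{eig}.

We begin with the third component. Since $\xi_n\cdot w_{n\mp1}=\pm Kz_{n\mp1}$,
$$
\xi_n\cdot F_n=\frac{bk_1K}2\bigl[(1+g_{n-1})z_{n-1}+(1+g_{n+1})z_{n+1}\bigr],
$$
and we obtain a closed system for the $z_n$:
\begin{equation}\label{rec}
p_n(\sigma+p_n)z_n+r\,(A_{n-1}z_{n-1}-B_nz_{n+1})=0,\qquad n\in\Z.
\end{equation}
Here $\sigma=\lambda/K^2$, $r=bk_1/(2K^2)$, and
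\begin{equation}\label{AB}
A_n=s+\tau_{n+1}(\tau_n-g_n),\qquad B_n=s+\tau_n(\tau_{n+1}+g_{n+1}).
\end{equation}
From~\eqref{b} and $k_1\ge3K/8$ we see that $r\ge3\sqrt2/2>2$. By
Proposition~\ref{P:rec}, system~\eqref{rec} has a nonzero rapidly decreasing solution
for some $\sigma>0$.

With $\lambda$ and $z_n$ so chosen, the components $\eta_n=w_n\cdot\mathbf e^\perp$
must satisfy
\begin{multline*}
(\lambda+|\xi_n|^2)\eta_n+\frac{bk_1}2(\eta_{n-1}-\eta_{n+1})\\
=-\frac{bK}2(g_{n-1}z_{n-1}+g_{n+1}z_{n+1})\,\mathbf e\cdot\mathbf e^\perp.
\end{multline*}
The operator on the left is the sum of a positive definite self-adjoint operator and
a bounded skew-adjoint operator in $\ell_2(\Z)$. It is therefore invertible, and
there is a solution with $\{|\xi_n|^2\eta_n\}\in\ell_2$. We have found an
eigenfunction $w\in H^2$ with $\lambda>0$.

Different triples~\eqref{box} give disjoint sets $\{\xi_n\}$, all lying in the
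half-space $k_1>0$. Hence the real and imaginary parts of the corresponding
eigenfunctions are linearly independent. Since $M\ge Q/256$, their number is
$$
2(2M+1)^2(12M+1)>96M^3\ge96\cdot2^{-24}Q^3>5\cdot10^{-6}Q^3.
$$

By Lemma~\ref{L:semigroup} the time-one map has a locally Lipschitz derivative, and
at $v_*$ this derivative is the compact operator $e^{\mathcal L}$. Under these
conditions $v_*$ has a local unstable manifold whose dimension is the total
multiplicity of the eigenvalues of $\mathcal L$ with positive real part, and this
manifold is contained in the global attractor~\cite{BV}. This completes the proof.
\end{proof}

\begin{remark}
In terms of the Grashof number $G$ from~\eqref{Grashof}, Theorem~\ref{T:upper} gives
$\dim_F\A\le60\,\alpha^{-3/2}G^{3/4}$ for $\theta=1$. By~\eqref{R-Kolm} the exponent
$3/4$ is sharp. If the Grashof number is defined by the larger norm $\|f\|$, the upper
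bound remains valid, while the forces~\eqref{Kolm} give only the exponent $3/5$
from below. We do not know the exact exponent for that normalization.
\end{remark}

\section{Auxiliary results}\label{S:Aux}

\begin{proposition}\label{P:lattice}
For $\lambda\ge0$ the number $n(\lambda)$ of points $k\in\Z^3_0$ with
$|k|^2\le\lambda$ is at most $8\lambda^{3/2}$.
\end{proposition}

\begin{proof}
The unit cubes centred at these points lie in the ball of radius
$\sqrt\lambda+\sqrt3/2$. For $\lambda\ge13$ this gives
$$
n(\lambda)\le\frac{4\pi}3\Bigl(1+\sqrt{3/52}\Bigr)^3\lambda^{3/2}
=7.99\ldots\cdot\lambda^{3/2}.
$$
For $\lambda<13$ it suffices to consider $\lambda=1,\dots,12$, where $n(\lambda)$ takes
the values
$$
6,\ 18,\ 26,\ 32,\ 56,\ 80,\ 80,\ 92,\ 122,\ 146,\ 170,\ 178.
$$
Each of them is less than the corresponding $8\lambda^{3/2}$.
\end{proof}

\begin{proposition}\label{P:rec}
Let $1/8\le s\le1/4$, $|\tau_0|\le1/32$, $\tau_n=\tau_0+n$, $p_n=s+\tau_n^2$ and
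$r\ge2$. Suppose that $0<g_n\le1\le g_0$ for $n\ne0$. Then for some $\sigma>0$
system~\eqref{rec}, \eqref{AB} has a solution with $z_0=1$ which decays faster than
any power of $|n|$.
\end{proposition}

\begin{proof}
We first find the signs of the products $C_n=A_nB_n$. For $n\ge1$ we have $B_n>0$ and
$$
A_n\ge s+\tau_{n+1}(\tau_n-1)=p_n-1\ge\tfrac18+\bigl(\tfrac{31}{32}\bigr)^2-1>0.
$$
For $n=0$, using $g_0\ge1$ and $0<g_1\le1$, we get
\begin{equation}\label{A0B0}
A_0\le p_0-1<0,\qquad B_0\ge s-2|\tau_0|\ge s/2.
\end{equation}
The substitution $\tau_0\to-\tau_0$, $g_n\to g_{-n}$ preserves the hypotheses and
turns $A_n$, $B_n$ into $B_{-n-1}$, $A_{-n-1}$. Therefore
$$
C_0<0,\qquad C_{-1}<0,\qquad C_n>0\quad\text{for }n\ne0,-1.
$$

For $\sigma\ge0$ put $d_n=p_n(\sigma+p_n)$, and for $n\ge1$ define $h_{\pm n}$ by the
continued fractions with positive elements
\begin{equation}\label{cf}
h_n=d_n+\frac{r^2C_n}{h_{n+1}},\qquad
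h_{-n}=d_{-n}+\frac{r^2C_{-n-1}}{h_{-n-1}}.
\end{equation}
We have $A_n,B_n=O(n^2)$ and $d_n\ge p_n^2\ge cn^4$. On the half-line $h\ge d_{n+1}$ the
function $r^2C_n/h$ is thus bounded uniformly in $n\ge1$ and $\sigma$, and its
Lipschitz constant is $O(n^{-4})$ uniformly in $\sigma$. The same is true for negative
indices. It follows that the truncated fractions converge uniformly in $\sigma\ge0$.
Their limits $h_{\pm n}$ are continuous in $\sigma$, satisfy~\eqref{cf}, and
$h_{\pm n}\ge d_{\pm n}$.

Now let $z_0=1$ and, for $n\ge1$,
$$
z_n=-\frac{rA_{n-1}}{h_n}\,z_{n-1},\qquad z_{-n}=\frac{rB_{-n}}{h_{-n}}\,z_{-n+1}.
$$
The ratios here are $O(n^{-2})$, so the sequence decays faster than any power.
By~\eqref{cf} it satisfies~\eqref{rec} for all $n\ne0$. The equation with $n=0$ is
$$
D(\sigma):=d_0-\frac{r^2|C_0|}{h_1}-\frac{r^2|C_{-1}|}{h_{-1}}=0.
$$
The function $D$ is continuous and tends to $+\infty$ as $\sigma\to\infty$. It remains
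to show that $D(0)<0$.

The hypotheses give $p_1^2<2$, $p_2>4$, and
$$
C_1\le(s+\tau_1\tau_2)\bigl(s+\tau_1(\tau_2+1)\bigr)<2.35\cdot3.38<8.
$$
Hence at $\sigma=0$
$$
h_1\le p_1^2+\frac{r^2C_1}{p_2^2}\le2+\frac{r^2}2\le r^2.
$$
Furthermore, $p_0\le s+2^{-10}$ implies that $p_0<0.26$ and $p_0^2<0.27s$, while
\eqref{A0B0} gives $|C_0|\ge(1-p_0)s/2>0.37s$. Therefore
$D(0)\le p_0^2-|C_0|<0$.
\end{proof}

\section{Appendix. Properties of the semigroup}\label{S:App}

For $\theta=1$ the existence of the semigroup and of the attractor is proved
in~\cite{CHOT}. The following argument covers all the filters used above.

\begin{lemma}\label{L:semigroup}
Let $\theta>1/4$, $\alpha>0$ and $f\in H$. Then~\eqref{Leray} with the
filter~\eqref{filter} generates a semigroup $S_t$ in $H$ which has a compact global
attractor. Each $S_t$ is Fr\'echet differentiable. Its derivative is the solution
operator of~\eqref{lin} and is Lipschitz continuous on bounded subsets of $H$.
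\end{lemma}

\begin{proof}
Put $B(v,w)=P(\bar v\cdot\nabla)w$. We have $(B(v,w),w)=0$, and the imbeddings
$H^{1/2}\subset L_3$ and $H^1\subset L_6$ give
\begin{equation}\label{B}
\|B(v,w)\|_{-1}\le C\|\bar v\|_{L_3}\|\nabla w\|\le C\|v\|\,\|\nabla w\|,
\end{equation}
where the constants may depend on $\alpha$ and $\theta$. The Galerkin method produces a
solution in $X=L_\infty(0,t;H)\cap L_2(0,t;H^1)$. By~\eqref{B} its time derivative
belongs to $L_2(0,t;H^{-1})$, so the solution is continuous in $H$ and satisfies the
energy equality.

Let $v_1$, $v_2$ be solutions with initial data in a bounded set. For the linear equation
$$
\partial_tz-\Delta z+B(v_1,z)+B(z,v_2)=g
$$
estimate~\eqref{B} gives
$\frac d{dt}\|z\|^2+\|\nabla z\|^2\le C\|\nabla v_2\|^2\|z\|^2+2\|g\|_{-1}^2$, whence
\begin{equation}\label{linest}
\|z\|_X\le C(t)\bigl(\|z(0)\|+\|g\|_{L_2(0,t;H^{-1})}\bigr).
\end{equation}
The difference $w=v_1-v_2$ solves this equation with $g=0$. This proves uniqueness and
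the bound $\|w\|_X\le C\|w(0)\|$.

Next, $w$ solves the equation linearized along $v_2$ with the source $-B(w,w)$.
By~\eqref{B} and~\eqref{linest} it differs by $O(\|w(0)\|^2)$ from the solution
of~\eqref{lin} with the same initial value, which proves differentiability. If $z_1$,
$z_2$ solve~\eqref{lin} along $v_1$, $v_2$ with a common initial value $z_0$, then
$z_1-z_2$ solves the equation linearized along $v_2$ with the source
$-B(w,z_1)-B(z_1,w)$. Thus $\|z_1-z_2\|_X\le C\|w(0)\|\,\|z_0\|$, and the derivative
is Lipschitz continuous on bounded sets.

Finally, integration by parts gives
$$
|(B(v,v),\Delta v)|\le\|\nabla\bar v\|_{L_3}\|\nabla v\|\,\|\nabla v\|_{L_6}
\le C\|\nabla v\|^2\|\Delta v\|,
$$
so that $\frac d{dt}\|\nabla v\|^2\le C\|\nabla v\|^4+C\|f\|^2$ for the Galerkin
approximations. Together with the energy estimate and the uniform Gronwall lemma this
yields an absorbing set bounded in $H^1$, and hence the global attractor~\cite{T}.
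\end{proof}

\end{document}
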